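\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sobolev embeddings for all $0<p<\infty$]{Sobolev embeddings, rearrangements, and moduli of smoothness for all $0<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the relation between the decreasing rearrangement of $f\in L_p(\R^d)$ and its modulus of smoothness $\omega_\alpha(f,t)_p$. The result covers every $d\ge1$, every $0<p<\infty$ and every order $\alpha$ for which the modulus is defined. Dom\'inguez and Tikhonov characterized the subcritical Sobolev embedding by pointwise and extrapolation inequalities for $p\ge1$ and integer order $k$. We extend their theorem to the whole range and show that the pointwise inequality cannot be improved. For $p<1$ the role of $k$ is taken by $k-1+1/p$. We also find the order of the best constants in the Besov--Lorentz embeddings, and we prove Kolyada's inequality between moduli in different metrics for $0<p\le1$.
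\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Sobolev embedding theorem converts smoothness into integrability. For $k\in\N$, $1\le p<\infty$ and $k<d/p$, its Lorentz form is
\begin{equation}\label{sob}
(\dot W^k_p(\R^d))_0\hookrightarrow L_{p^*,q}(\R^d),\qquad p^*=\frac{dp}{d-kp},\quad q\ge p .
\end{equation}
Dom\'inguez and Tikhonov \cite[Theorem 4.3]{DT} proved that \eqref{sob} is equivalent to the pointwise inequality
\begin{equation}\label{DTpt}
\Big(\int_0^{t^d}f^*(u)^p\,du\Big)^{1/p}+t^k\Big(\int_{t^d}^\infty (u^{1/p^*}f^*(u))^q\frac{du}u\Big)^{1/q}\lesssim\omega_k(f,t)_p ,
\end{equation}
and also to the bound $\mathcal O((k-s)^{1/q})$, $s\to k-$, for the norm of the embedding $\dot B^s_{p,q}\hookrightarrow L_{dp/(d-sp),q}$. They gave parallel results in the critical and supercritical cases.

Their proofs start from a known Sobolev embedding and use $K$-functionals. Neither tool is available for $p<1$. The $K$-functional of $(L_p,W^k_p)$ then vanishes identically \cite{DHI}. Moreover, $\omega_k(f,t)_p$ can decay like $t^{k-1+1/p}$, and this rate is attained by splines, not by smooth functions (see \cite{Kr,KL} for $d=1$). The endpoint embedding itself has to be found and proved.

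\subsection{Main results and observations}
Let $0<p<\infty$. We call the order $\alpha$ \emph{admissible} if $\alpha\in\N$ or $\alpha>(1/p-1)_+$. These are the orders for which $\omega_\alpha(f,t)_p$ is defined on $L_p$. Put
\[
\kappa=\begin{cases}\alpha-1+1/p,&\alpha\in\N\text{ and }p<1,\\ \alpha,&\text{otherwise.}\end{cases}
\]
Let $\A$ be the set of nonnegative sequences $a=(a_j)_{j\in\Z}$ with $\sum_j2^{jd}a_j^p<\infty$, and define
\[
Sa=\sum_ja_j\chi_{(0,2^{jd})},\qquad
W(a,t)=\Big(\sum_j2^{jd}a_j^p\min\{1,2^{-j}t\}^{\kappa p}\Big)^{1/p}.
\]

\begin{thm}[Reduction principle]\label{main}
Let $d\ge1$, $0<p<\infty$, and let $\alpha$ be admissible. There is $C=C(d,p,\alpha)$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item For every $f\in L_p(\R^d)$ there is $a\in\A$ such that
\[ f^*\le Sa\quad\text{and}\quad W(a,t)\le C\,\omega_\alpha(f,t)_p\quad\text{for all }t>0. \]
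\item For every $a\in\A$ there is $f\in L_p(\R^d)$ such that
\[ Sa\le f^*\quad\text{and}\quad \omega_\alpha(f,t)_p\le C\,W(a,t)\quad\text{for all }t>0. \]
\end{enumerate}
\end{thm}

Consequently, if $\Phi$ and $\Psi$ are monotone functionals and $\Psi$ is positively homogeneous, then the best constants in
\begin{equation}\label{transfer}
\Phi(f^*)\le A\,\Psi(\omega_\alpha(f,\cdot)_p),\ \ f\in L_p,\qquad
\Phi(Sa)\le A'\,\Psi(W(a,\cdot)),\ \ a\in\A,
\end{equation}
differ at most by the factor $C$. Thus every embedding of a Besov-type space into a rearrangement invariant space becomes an explicit inequality for sequences. The three classical cases are distinguished by the position of $\kappa$ relative to $d/p$.

\medskip
\textbf{Subcritical case.} If $\kappa<d/p$, then the theorem of Dom\'inguez and Tikhonov holds for all $0<p<\infty$ and all admissible orders, with $\kappa$ in place of $k$ (Theorem \ref{sub}). In particular,
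\begin{equation}\label{introsub}
\int_0^{t^d}f^*(u)^p\,du+t^{\kappa p}\int_{t^d}^\infty u^{-\kappa p/d}f^*(u)^p\,du\lesssim\omega_\alpha(f,t)_p^p ,
\end{equation}
and \eqref{introsub} implies every estimate of the type \eqref{transfer}.

\medskip
\textbf{Critical case.} If $\kappa=d/p$ and $p\le1$, the optimal inequality is $\int_0^{t^d}(f^*)^p\lesssim\omega_\alpha(f,t)_p^p$, and the limiting embedding is into $L_\infty$ (Theorem \ref{crit}). For $p>1$, Theorem \ref{main} yields the logarithmic inequality of \cite[Theorem 5.4]{DT}.

\medskip
\textbf{Supercritical case.} Here one also compares moduli in different metrics. Let $p<q\le\infty$ and $\theta=d(1/p-1/q)<\kappa$. Put $q_1=q$ if $q<\infty$ and $q_1=1$ if $q=\infty$. We prove that
\begin{equation}\label{introkol}
t^{\kappa-\theta}\Big(\int_t^\infty(u^{\theta-\kappa}\omega_\alpha(f,u)_q)^p\frac{du}u\Big)^{1/p}
\lesssim\Big(\int_0^t(u^{-\theta}\omega_\alpha(f,u)_p)^{q_1}\frac{du}u\Big)^{1/q_1}
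\end{equation}
holds unless
\begin{equation}\label{exc}
d=1,\qquad p\le1,\qquad\alpha\in\N ,
\end{equation}
in which case it is false (Theorem \ref{sup} and Remark \ref{remsup}). This extends \cite[Theorem 6.13]{DT}, where $p>1$ and $q=\infty$.

\medskip
In all three cases, Theorem \ref{const} gives two-sided bounds for the norm of $\dot B^s_{p,q}\hookrightarrow L_{dp/(d-sp),r}$, for all $q,r$ and uniformly in $s$.

Let us compare these results with earlier work. Sharp estimates of $f^*$ by $\omega_1(f,t)_p$, $p\ge1$, are due to Kolyada \cite{Ko1}; see \cite{MM,Ma} for first order P\'olya--Szeg\H o principles. For $1<p<\infty$, Netrusov \cite{Ne} described the rearrangement invariant hulls of the classes with a given majorant of $\omega_k(f,t)_p$. In that range Theorem \ref{main} is close to his results, and we claim no essential novelty. Inequality \eqref{introkol} goes back to Kolyada \cite{Ko2}. It is known for $p>1$, and for $p=1$, $d\ge2$ and integer order, while for $p<1$ it was available in Hardy spaces only \cite[Property 10]{KT}, \cite{KT2}. At $p=1$ the endpoint embeddings belong to the theory of Bourgain--Brezis inequalities \cite{St}, which does not reach $p<1$. Embedding constants were studied in \cite{BBM,MS,KMX,KoL,EEK1} for $p\ge1$ and in \cite{EEK2} for $p<1$, and Theorem \ref{const} overlaps with these papers.

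To the best of our knowledge, Theorem \ref{main}, \eqref{introsub} and \eqref{introkol} are new for $p<1$, the main case being $d\ge2$ and integer order $k\ge2$. The same applies to the constants as $s\to k-1+1/p$ in that case. We do not consider the inequalities of \cite{DT} that involve rearrangements of derivatives.

\subsection{Methodology}
We use local polynomial approximation on dyadic cubes, as in \cite{DP}, but measure it in a metric strictly weaker than $L_p$. The key estimate is Proposition \ref{large}. For $p\le1$ and integer order, we integrate $|\Delta_\eta^kf|^p$ along the lines parallel to $\eta$ and apply a Jawerth--Franke type inequality in $d-1$ variables. Integration along lines goes back to Gagliardo \cite{Ga}, and Kolyada combined it with rearrangements in his work on $L_1$. Here it is used together with the reverse Minkowski inequality. For non-integer orders, the differences with steps $h$ and $-h$ together control a Hardy space norm.

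\subsection{Structure of the paper}
Sections \ref{notation} and \ref{aux} contain the notation and auxiliary results. Theorem \ref{main} is proved in Section \ref{reduction}, and the embedding constants are computed in Section \ref{extrap}. Sections \ref{secsub}--\ref{secsup} treat the three cases. Appendix \ref{domains} extends Theorem \ref{main} to Lipschitz domains for integer orders.

\section{Notation and definitions}\label{notation}

The constants implicit in $\lesssim$ and $\asymp$ may depend on the dimension, the orders and the integrability exponents. They do not depend on $f$, $t$, $s$ or the dyadic scales. We write $\|\cdot\|_p$ for the quasi-norm of $L_p(\R^d)$, $f^*$ for the right-continuous decreasing rearrangement, and
\[ \|f\|_{L_{p,q}}=\Big(\int_0^\infty(u^{1/p}f^*(u))^q\frac{du}u\Big)^{1/q}. \]
Infinite exponents are understood in the usual way. As in \cite{DT,KT},
\begin{equation}\label{defmod}
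\omega_\alpha(f,t)_p=\sup_{|h|\le t}\|\Delta_h^\alpha f\|_p,\qquad
\Delta_h^\alpha f(x)=\sum_{\nu\ge0}(-1)^\nu\binom\alpha\nu f(x+(\alpha-\nu)h).
\end{equation}
Set
\[
\|f\|_{\dot B^s_{p,q},\alpha}=\Big(\int_0^\infty(t^{-s}\omega_\alpha(f,t)_p)^q\frac{dt}t\Big)^{1/q},\qquad
\|f\|_{\Lip^\alpha_p}=\sup_{t>0}t^{-\kappa}\omega_\alpha(f,t)_p .
\]
For $k\in\N$ and $p>1$ one has $\|f\|_{\Lip^k_p}\asymp\|\nabla^kf\|_p$. Embeddings are understood as inequalities between these functionals for $f\in L_p(\R^d)$.

Let $\D_j$ be the family of dyadic cubes of side $2^j$, and let $cQ$ be the concentric dilate of $Q$. We write $\av g_{r,E}=(\fint_E|g|^r)^{1/r}$. For numbers $x(Q)$, the $\ell_q$ quasi-norm over $Q\in\D_j$ is denoted by $\|x(Q)\|_{\ell_q(\D_j)}$. Finally, $\Pi$ is the space of polynomials of total degree less than $k$, and $K_h=\{x:[x,x+h]\subset K\}$.

\section{Auxiliary results}\label{aux}

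\subsection{Hardy-type inequalities}
For $0<\tau,r\le\infty$, $\varepsilon>0$ and $c_j\ge0$, we have
\begin{equation}\label{hardy}
\Big\|\Big(\sum_j(2^{-\varepsilon|n-j|}c_j)^\tau\Big)^{1/\tau}\Big\|_{\ell_r(n\in\Z)}\lesssim\|c\|_{\ell_r}.
\end{equation}
This is Young's inequality if $r\ge\tau$, and it follows from $\ell_r\subset\ell_\tau$ otherwise. The next two lemmas are dyadic forms of the Jawerth--Franke embeddings, and the proofs by rearrangement follow the idea of \cite{Vy}.

\begin{lem}\label{avg}
Let $m\in\N$, $0<\rho<p<q\le\infty$ and $c\ge1$. For $g\in L_p(\R^m)$,
\[ \sum_{j\in\Z}2^{jm}\|\av g_{\rho,cQ}\|_{\ell_q(\D_j)}^p\lesssim\|g\|_p^p . \]
\end{lem}

\begin{proof}
By covering $cQ$ with cubes of $\D_j$, we may take $c=1$. Let $y_j=g^*(2^{jm})$. For fixed $j$ write $|g|=g_1+g_2$ with $g_2=\min\{|g|,y_j\}$. The inclusion $\ell_\rho\subset\ell_q$ and H\"older's inequality give, respectively,
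\begin{align*}
\|\av{g_1}_{\rho,Q}\|_{\ell_q(\D_j)}&\le2^{-jm/\rho}\|g_1\|_\rho\lesssim\Big(\sum_{i\le j}2^{(i-j)m}y_i^\rho\Big)^{1/\rho},\\
\|\av{g_2}_{\rho,Q}\|_{\ell_q(\D_j)}&\le2^{-jm/q}\|g_2\|_q\lesssim\Big(\sum_{i\ge j}(2^{(i-j)m/q}y_i)^q\Big)^{1/q}.
\end{align*}
Multiply by $2^{jm/p}$ and apply \eqref{hardy} to $c_i=2^{im/p}y_i$. This is possible because $\rho<p<q$, and $\|c\|_{\ell_p}\asymp\|g\|_p$.
\end{proof}

\begin{lem}\label{sum}
Let $0<q_0<q<\infty$. If functions $F_j$ on $\R^d$ satisfy $\|F_j\|_\infty\le b_j$ and $\|F_j\|_{q_0}\le2^{jd/q_0}b_j$, then $\|\sum_j|F_j|\|_q^q\lesssim\sum_j2^{jd}b_j^q$.
\end{lem}

\begin{proof}
Let $F=\sum_j|F_j|$ and $\tau=\min\{1,q_0\}$. Chebyshev's inequality gives
\[ F^*(2^{nd})\le\sum_{j>n}b_j+\Big(\sum_{j\le n}(2^{(j-n)d/q_0}b_j)^\tau\Big)^{1/\tau}. \]
Multiply by $2^{nd/q}$ and apply \eqref{hardy} to $c_j=2^{jd/q}b_j$.
\end{proof}

\begin{lem}\label{levels}
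Let $p\le1$ and $\kappa=d/p$. For every nonnegative, nonincreasing, right-continuous $g\in L_p(0,\infty)$ there is $a\in\A$ with $g\le Sa$ and $W(a,t)^p\lesssim\int_0^{t^d}g^p$ for all $t>0$.
\end{lem}

\begin{proof}
Write $\{g>2^\nu\}=(0,\mu_\nu)$. When $\mu_\nu>0$, let $j_\nu$ be the least integer with $2^{j_\nu d}\ge\mu_\nu$. Put $a_j=\sum_{\nu:\,j_\nu=j}2^{\nu+1}$. Then $g\le Sa$, and since $p\le1$,
\[ W(a,t)^p=\sum_ja_j^p\min\{2^{jd},t^d\}\lesssim\sum_\nu2^{\nu p}\min\{\mu_\nu,t^d\}\lesssim\int_0^{t^d}g^p.\qedhere \]
\end{proof}

\subsection{Properties of the modulus of smoothness}
Let $k,N\in\N$ and let $T$ be translation by $\eta$. Since $\Delta^k_{N\eta}=(I+T+\dots+T^{N-1})^k\Delta_\eta^k$,
\begin{equation}\label{telescope}
|\Delta_{N\eta}^kf(x)|\le N^{k-1}\sum_{\nu=0}^{k(N-1)}|\Delta_\eta^kf(x+\nu\eta)|.
\end{equation}
Hence
\begin{equation}\label{doubling}
\omega_k(f,Nt)_r\lesssim N^{k-1+\max\{1,1/r\}}\omega_k(f,t)_r,\qquad0<r\le\infty .
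\end{equation}

We also use the following known facts. Those quoted from \cite{KT} for $t<1$ extend to all $t>0$ by dilation.

\begin{enumerate}[\upshape(a)]
\item \emph{Whitney's inequality} (\cite{SO}, \cite[Section 2]{DS}, \cite[Theorem A.1]{HN}). For $0<r<\infty$ and every cube $K$,
\begin{equation}\label{whitney}
\inf_{P\in\Pi}\int_K|f-P|^r\lesssim\fint_{|h|\le\operatorname{diam}K}\int_{K_{kh}}|\Delta_h^kf(x)|^r\,dx\,dh .
\end{equation}
By an affine change of variables, the same holds for rectangular boxes of bounded eccentricity.

\item \emph{Comparison of orders} \cite[Properties 1, 7 and 8]{KT}. Let $0<r\le\infty$, let $\beta$ be admissible for $r$, and let $k\in\N$ satisfy $k-\beta>(1/r-1)_+$. For $g\in L_r$ one has $\omega_\beta(g,t)_r\lesssim\|g\|_r$ and, with $\tau=\min\{1,r\}$,
\begin{equation}\label{marchaud}
\omega_k(g,t)_r\lesssim\omega_\beta(g,t)_r\lesssim t^\beta\Big(\int_t^\infty(u^{-\beta}\omega_k(g,u)_r)^\tau\frac{du}u\Big)^{1/\tau}.
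\end{equation}

\item \emph{Realization} \cite[Property 17]{KT}. Let $D_\zeta^\alpha$ be the multiplier with symbol $(i\xi\cdot\zeta)^\alpha$. For $f\in L_p$ and $t>0$ there is a bounded $g\in L_p$ with compact spectrum such that
\begin{equation}\label{realization}
\|f-g\|_p+t^\alpha\sup_{|\zeta|=1}\|D_\zeta^\alpha g\|_p\lesssim\omega_\alpha(f,t)_p .
\end{equation}

\item \emph{Means of differences.} Let $k>\alpha>(1/p-1)_+$, and let $u\in L_p(\R)$ be bounded with compact spectrum. Then
\begin{equation}\label{triebel}
\Big\|\sup_{H>0}H^{-\alpha}\fint_{-H}^H|\Delta_z^ku|\,dz\Big\|_{L_p(\R)}\lesssim\||D|^\alpha u\|_{H_p(\R)},
\end{equation}
where $H_p$ is the real Hardy space ($H_p=L_p$ for $p>1$). Indeed, with the supremum restricted to $H<1$, the left-hand side is $\lesssim\|u\|_{F^\alpha_{p,\infty}}\lesssim\|u\|_p+\||D|^\alpha u\|_{H_p}$; see \cite[Theorems 3.5.3 and 2.3.3]{Tr2} and \cite[Section 5.2]{Tr1}. Apply this to $u(\lambda\,\cdot)$ and let $\lambda\to\infty$.
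\end{enumerate}

\section{The reduction principle}\label{reduction}

\subsection{Local oscillations}
Fix $f\in L_p(\R^d)$ and write $\omega(t)=\omega_\alpha(f,t)_p$. If $\alpha\in\N$, let $k=\alpha$. Otherwise fix an integer $k>\alpha+1/p$. In both cases $\omega_k(f,t)_p\lesssim\omega(t)$. Let $\rho=1$ if $p>1$ and $\rho=p/2$ if $p\le1$.

For a dyadic cube $Q$, choose a best approximation $P_Q\in\Pi$ to $f$ in $L_\rho(3Q)$, and put
\[
E(Q)=\av{f-P_Q}_{\rho,3Q},\qquad f_j=\sum_{Q\in\D_j}P_Q\chi_Q,\qquad F_j=\sum_{Q\in\D_j}E(Q)\chi_Q .
\]
Given $q\in(p,\infty]$, set
\[ b_j=\|E(Q)\|_{\ell_q(\D_j)},\qquad\delta_j=(f-f_j)^*(2^{jd}). \]
Then $\|F_j\|_r\le2^{jd/r}b_j$ for $q\le r\le\infty$.

All quasi-norms on $\Pi$ are equivalent, so
\begin{equation}\label{poly}
\|P_Q-P\|_{L_\infty(3Q)}\lesssim\av{f-P}_{\rho,3Q},\qquad P\in\Pi .
\end{equation}
Taking for $P$ the polynomial of the parent cube, and then $P=0$, we get
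\begin{equation}\label{steps}
|f_{j-1}-f_j|\lesssim F_j,\qquad\|f_j\|_\infty\lesssim2^{-jd/p}\|f\|_p .
\end{equation}
Similarly, if $Q,Q'\in\D_j$ are adjacent, then
\begin{equation}\label{neighbours}
\|P_Q-P_{Q'}\|_{L_\infty(3Q)}\lesssim E(Q)+E(Q').
\end{equation}
By \eqref{poly} and H\"older's inequality, $P_Q$ is a near-best approximation in $L_p(3Q)$. Hence \eqref{whitney} and \eqref{doubling} yield
\begin{equation}\label{jackson}
\|f-f_n\|_p^p\le\sum_{R\in\D_n}\|f-P_R\|_{L_p(3R)}^p\lesssim\omega(2^n)^p,\qquad n\in\Z .
\end{equation}

\begin{prop}\label{small}
For all $n\in\Z$, we have $\sum_{j\le n}2^{jd}(b_j^p+\delta_j^p)\lesssim\omega(2^n)^p$.
\end{prop}

\begin{prop}\label{large}
Unless \eqref{exc} holds, for all $n\in\Z$ we have
\[ \sum_{j>n}2^{jd}2^{(n-j)\kappa p}b_j^p\lesssim\omega(2^n)^p. \]
\end{prop}

\begin{proof}[Proof of Proposition \ref{small}]
For $j\le n$ and $Q\in\D_j$, let $R\in\D_n$ contain $Q$ and put $e(Q)=\av{f-P_R}_{\rho,3Q}$. Note that $3Q\subset3R$. Apply Lemma \ref{avg} to each function $(f-P_R)\chi_{3R}$ and sum over $R$. Since $\ell_p\subset\ell_q$, \eqref{jackson} gives
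\[ \sum_{j\le n}2^{jd}\|e(Q)\|_{\ell_q(\D_j)}^p\lesssim\omega(2^n)^p . \]
Now $E(Q)\le e(Q)$, and by \eqref{poly},
\[ \delta_j\le(f-f_n)^*(2^{jd})+\|f_n-f_j\|_\infty\lesssim(f-f_n)^*(2^{jd})+\|e(Q)\|_{\ell_q(\D_j)} . \]
It remains to note that $\sum_j2^{jd}(f-f_n)^*(2^{jd})^p\lesssim\|f-f_n\|_p^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large} for $\alpha=k\in\N$]
For $j>n$ let $N=2^{j-n}$, and let $B$ be the ball $\{|\eta|\le3\sqrt d\,2^n\}$, which does not depend on $j$. For $Q\in\D_j$ put $A_\eta(Q)=\av{\Delta^k_{N\eta}f}_{\rho,3Q}$. Apply \eqref{whitney} with $r=\rho$ and substitute $h=N\eta$. By Jensen's inequality, $E(Q)^p\lesssim\fint_BA_\eta(Q)^p\,d\eta$. By Minkowski's inequality in $\ell_{q/p}$ and \eqref{doubling}, it is enough to prove that, for every $\eta\in B\setminus\{0\}$,
\begin{equation}\label{goal}
\sum_{j>n}2^{jd}N^{-\kappa p}\|A_\eta(Q)\|_{\ell_q(\D_j)}^p\lesssim\|\Delta_\eta^kf\|_p^p .
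\end{equation}

If $p>1$, then $\rho=1$ and $\kappa=k$. From \eqref{telescope} we get $A_\eta(Q)\lesssim N^k\av{\Delta_\eta^kf}_{1,cQ}$ with $c=c(d,k)$, and \eqref{goal} follows from Lemma \ref{avg}.

Let $p\le1$, so that $d\ge2$, $\rho=p/2$ and $\kappa p=(k-1)p+1$. Put $g=|\Delta_\eta^kf|^p$. Use orthonormal coordinates $x=(y,z)\in\R^{d-1}\times\R$ with the $z$-axis along $\eta$. By \eqref{telescope},
\[ |\Delta_{N\eta}^kf(y,z)|^p\le N^{(k-1)p}\sum_{\nu=0}^{k(N-1)}g(y,z+\nu|\eta|). \]
Enclose $3Q$ in a cube $U\times I$ of side $\asymp2^j$ in the new coordinates. Let $I'$ be an interval of length $\asymp2^j$ containing all the intervals $I+\nu|\eta|$. The Cauchy--Schwarz inequality in the variable $z$ gives
\[ \fint_I\Big(\sum_\nu g(y,z+\nu|\eta|)\Big)^{1/2}dz\lesssim\big(N2^{-j}g_{I'}(y)\big)^{1/2},\qquad g_J(y):=\int_Jg(y,z)\,dz . \]
Averaging over $y\in U$ and squaring, we obtain
\[ A_\eta(Q)^p\lesssim N^{\kappa p}\,2^{-j}\av{g_{I'}}_{1/2,U}. \]

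Each set $U\times I'$ is covered by boundedly many cubes $V\times J$ of side $2^j$ that are dyadic in the new coordinates, and each such cube is used for boundedly many $Q$. Therefore
\[
\|A_\eta(Q)\|_{\ell_q(\D_j)}^p\lesssim N^{\kappa p}2^{-j}\Big\|\sum_J\av{g_J}_{1/2,V}\Big\|_{\ell_{q/p}(V)}
\le N^{\kappa p}2^{-j}\|\av{g_\R}_{1/2,V}\|_{\ell_{q/p}(V)} .
\]
The first step uses $\ell_1\subset\ell_{q/p}$ in the index $J$, and the second is the reverse Minkowski inequality in $L_{1/2}(V)$. So the left-hand side of \eqref{goal} is at most a constant times
\[ \sum_j2^{j(d-1)}\|\av{g_\R}_{1/2,V}\|_{\ell_{q/p}(V)} , \]
where $V$ runs over the dyadic cubes of side $2^j$ in $\R^{d-1}$. By Lemma \ref{avg} with $m=d-1\ge1$ and exponents $1/2<1<q/p$, this is $\lesssim\|g_\R\|_{L_1(\R^{d-1})}=\|\Delta_\eta^kf\|_p^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large} for $\alpha\notin\N$]
Here $\kappa=\alpha$. Take $g$ from \eqref{realization} with $t=2^n$, and for $|\zeta|=1$ put
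\[ G_\zeta(x)=\sup_{H>0}H^{-\alpha}\fint_{-H}^H|\Delta_{z\zeta}^kg(x)|\,dz . \]
We claim that
\begin{equation}\label{claim}
\|G_\zeta\|_p\lesssim\|D_\zeta^\alpha g\|_p+\|D_{-\zeta}^\alpha g\|_p .
\end{equation}

On almost every line parallel to $\zeta$, the restriction $u$ of $g$ is a bounded function in $L_p(\R)$ with compact spectrum. Since $D^\alpha_{\pm\zeta}g$ are convolutions of $g$ along this line with integrable kernels, they restrict to $u_\pm=((\pm i\xi)^\alpha\widehat u)^\vee$. Let $v_\pm=(\xi_\pm^\alpha\widehat u)^\vee$, where $\xi_\pm=\max\{\pm\xi,0\}$. Then
\[ u_\pm=e^{\pm i\pi\alpha/2}v_++e^{\mp i\pi\alpha/2}v_- . \]
The determinant of this system is $2i\sin\pi\alpha\ne0$, so $\|v_\pm\|_p\lesssim\|u_+\|_p+\|u_-\|_p$.

If $p\le1$, then $v_\pm\in L_2$ have spectra in half-lines. By Smirnov's theorem, an analytic $H^2$ function with boundary values in $L_p$ belongs to $H^p$ \cite[Chapter II, Section 4]{Gar}. Hence $\|v_\pm\|_{H_p}\lesssim\|v_\pm\|_p$, and this is trivial for $p>1$. As $|D|^\alpha u=v_++v_-$, \eqref{claim} follows from \eqref{triebel} by integration over the lines.

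Now apply \eqref{whitney} to $g$, use polar coordinates in $h$, and use Jensen's inequality in the radial variable ($\rho\le1$). For $Q\in\D_j$ this gives
\[ E(Q)\lesssim\av{f-g}_{\rho,3Q}+2^{j\alpha}\Big(\fint_{|\zeta|=1}\av{G_\zeta}_{\rho,3Q}^\rho\,d\zeta\Big)^{1/\rho}. \]
Jensen's and Minkowski's inequalities and Lemma \ref{avg} imply
\[ \sum_{j>n}2^{jd}2^{(n-j)\alpha p}b_j^p\lesssim\|f-g\|_p^p+2^{n\alpha p}\sup_{|\zeta|=1}\|G_\zeta\|_p^p\lesssim\omega(2^n)^p.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
Fix $q\in(p,\infty)$ so close to $p$ that $\theta=d(1/p-1/q)<\kappa$. By \eqref{steps}, $\|f_{j-1}\|_\infty\le C\sum_{i\ge j}b_i$. Put
\[ a_j=\delta_{j-1}+Cb_j . \]
For $2^{(j-1)d}\le u<2^{jd}$ we have $f^*(u)\le\delta_{j-1}+\|f_{j-1}\|_\infty\le Sa(u)$. Proposition \ref{small} gives
\begin{equation}\label{smalla}
\sum_{j\le n}2^{jd}a_j^p\lesssim\omega(2^n)^p\lesssim\|f\|_p^p ,
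\end{equation}
so $a\in\A$. Since $W(a,2t)\le2^\kappa W(a,t)$, it suffices to bound $W(a,t)$ for $t=2^n$.

\textsc{Step 1: \eqref{exc} does not hold.} Let $j>n$ and $\tau=\min\{1,q\}$. By \eqref{jackson}, \eqref{steps} and Chebyshev's inequality,
\begin{align*}
\delta_j&\le(f-f_n)^*(2^{jd-1})+(f_n-f_j)^*(2^{jd-1})\\
&\lesssim2^{-jd/p}\omega(2^n)+\Big(\sum_{n<i\le j}(2^{(i-j)d/q}b_i)^\tau\Big)^{1/\tau}.
\end{align*}
With $c_i=2^{id/p}2^{(n-i)\kappa}b_i$, this reads
\[ 2^{jd/p}2^{(n-j)\kappa}\delta_j\lesssim2^{(n-j)\kappa}\omega(2^n)+\Big(\sum_{n<i\le j}(2^{-(j-i)(\kappa-\theta)}c_i)^\tau\Big)^{1/\tau}. \]
By \eqref{hardy} and Proposition \ref{large}, the $\ell_p$ quasi-norm over $j>n$ is $\lesssim\omega(2^n)$. Together with Propositions \ref{small} and \ref{large}, this proves $W(a,2^n)\lesssim\omega(2^n)$.

\textsc{Step 2: $d=1$, $p\le1$, $\alpha=1$.} Now $\kappa=1/p$ and $f_n$ is a step function tending to zero at infinity. Summing its jumps and using \eqref{neighbours} and \eqref{jackson}, we get
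\[ \|f_n\|_\infty^p\lesssim\sum_{Q\in\D_n}E(Q)^p\lesssim2^{-n}\omega(2^n)^p . \]
Hence $\int_0^{2^n}(f^*)^p\le\|f-f_n\|_p^p+2^n\|f_n\|_\infty^p\lesssim\omega(2^n)^p$. Lemma \ref{levels} with $g=f^*$ provides the required sequence.

\textsc{Step 3: $d=1$, $p\le1$, $\alpha\in\N$, $\alpha\ge2$.} Now $\kappa>1/p$. We may assume $f\ne0$. By \eqref{doubling},
\[ \psi(n):=\sup_{m\ge n}2^{-m\kappa p}\omega(2^m)^p\asymp2^{-n\kappa p}\omega(2^n)^p . \]
The sequence $\psi$ is positive and nonincreasing, and $\psi(n)\to0$ as $n\to\infty$. So the nonempty sets $I_\nu=\{n:2^{-\nu-1}<\psi(n)\le2^{-\nu}\}$ are intervals partitioning $\Z$, and each has a largest element $n_\nu$. Define $a'_{n_\nu}=\sum_{j\in I_\nu}a_j$, and $a'_j=0$ for all other $j$. Then $Sa'\ge Sa\ge f^*$.

By \eqref{smalla}, $a_j\lesssim2^{j(\kappa-1/p)}2^{-\nu/p}$ for $j\in I_\nu$. Summing this geometric series,
\begin{equation}\label{block}
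2^{n_\nu}(a'_{n_\nu})^p\lesssim2^{n_\nu\kappa p}2^{-\nu}\asymp\omega(2^{n_\nu})^p .
\end{equation}
The indices $n_\nu>n$ therefore contribute to $W(a',2^n)^p$ at most a constant times
\[ 2^{n\kappa p}\sum_{n_\nu>n}2^{-\nu}\lesssim2^{n\kappa p}\psi(n)\asymp\omega(2^n)^p. \]

For the indices $n_\nu\le n$, fix a large constant $L\in\N$. If $\#I_\nu\le L$, then $2^{n_\nu}(a'_{n_\nu})^p\le2^L\sum_{j\in I_\nu}2^ja_j^p$, and these terms are controlled by \eqref{smalla}. If $\#I_\nu>L$, then
\[ \omega(2^{n_\nu-L})^p\le C2^{-L\kappa p}\omega(2^{n_\nu})^p\le\tfrac12\omega(2^{n_\nu})^p . \]
So $\omega(2^{n_\nu})^p$ at least doubles from one such long interval to the next, and by \eqref{block} their total contribution is $\lesssim\omega(2^n)^p$. Thus $a'$ has the required properties. \qed

\subsection{Proof of Theorem \ref{main}(b)}
We first choose a bounded, compactly supported $\varphi\ge\chi_{[0,1]^d}$ with
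\begin{equation}\label{bump}
\omega_\alpha(\varphi,t)_r\lesssim\min\{1,t\}^\kappa,
\end{equation}
for $r=p$ if $p\le1$, and for $r\in\{1,\infty\}$ if $p>1$. When $\kappa=\alpha$, any such $\varphi\in C_0^\infty$ works, by \eqref{marchaud} if $\alpha\notin\N$.

When $\alpha=k\in\N$ and $p<1$, take a suitable multiple, dilate and translate of a box spline with $d+k-1$ directions in general position. It is nonnegative, it belongs to $\Pi$ on each component of the complement of finitely many hyperplanes, and it is $C^{k-2}$ if $k\ge2$ \cite[Chapter I]{BHR}. For $|h|\le1$ it follows that $|\Delta_h^k\varphi|\lesssim|h|^{k-1}$, and that $\Delta_h^k\varphi$ vanishes outside a set of measure $\mathcal O(|h|)$. This gives \eqref{bump}.

For arbitrary points $x_j\in\R^d$, put
\begin{equation}\label{model}
f=\sum_ja_j\varphi_j,\qquad\varphi_j(x)=\varphi(2^{-j}(x-x_j)).
\end{equation}
For $|h|\le t$ we have $\|\Delta_h^\alpha\varphi_j\|_r\lesssim2^{jd/r}\min\{1,2^{-j}t\}^\kappa$. Use the $p$-triangle inequality if $p\le1$, and Lemma \ref{sum} with $q_0=1$, $q=p$ if $p>1$. In both cases the series converges in $L_p$ and $\omega_\alpha(f,t)_p\lesssim W(a,t)$. If all $x_j=0$, then $f\ge\sum_ja_j\chi_{[0,2^j]^d}$, and hence $f^*\ge Sa$. \qed

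\begin{rem}\label{twosided}
By Theorem \ref{main}, $t^\kappa$ is the fastest possible decay of $\omega_\alpha(f,t)_p$ for $f\ne0$. For $\alpha\notin\N$ and $p\le1$, it matters that \eqref{defmod} allows both $h$ and $-h$. If $d=1$ and only $h>0$ is allowed, singularities of the form $x_+^{\alpha-1}$ behave like the knots of a spline, because the left-sided derivative of order $\alpha$ of such a singularity is a point mass. Its right-sided derivative, however, behaves like $1/x$.

Some statements on the circle treat non-integer orders like integer ones. Examples are the saturation order $\alpha-1+1/p$ in \cite{KL} and the necessity of the logarithm in \cite[Lemma 6.16]{DT}. In our view these should be read for the one-sided modulus.
\end{rem}

\section{Extrapolation estimates}\label{extrap}

Let $s_0=\min\{\kappa,d/p\}$. For $0<s<s_0$ and $0<q,r\le\infty$, let $C(s)$ be the best constant in
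\[ \|f\|_{L_{dp/(d-sp),r}}\le C(s)\|f\|_{\dot B^s_{p,q},\alpha},\qquad f\in L_p(\R^d). \]

\begin{thm}\label{const}
Let $d\ge1$, $0<p<\infty$, and let $\alpha$ be admissible. If $r<q$, then $C(s)=\infty$. If $q\le r$, then $C(s)\asymp s^\mu(s_0-s)^\nu$ uniformly in $s\in(0,s_0)$, where
\[
\mu=\frac1q-\Big(\frac1r-\frac1p\Big)_+,\qquad
\nu=\begin{cases}
\mu,&\kappa<d/p,\\[2pt]
\frac1q-\frac1r-\big(1-\frac1p\big)_+,&\kappa=d/p,\\[2pt]
-\frac1r-\big(1-\frac1q\big)_+,&\kappa>d/p.
\end{cases}
\]
\end{thm}

\begin{proof}
By \eqref{transfer} we may replace $f^*$ by $Sa$ and $\omega_\alpha(f,\cdot)_p$ by $W(a,\cdot)$. By monotone convergence it suffices to consider finitely supported $a$. Let $\lambda=d/p-s$ and $c_j=2^{j\lambda}a_j$. Uniformly in $s$, the left-hand side is equivalent to
\[ \Big\|\sum_{j\ge n}2^{-(j-n)\lambda}c_j\Big\|_{\ell_r(n\in\Z)}, \]
and the Besov functional is equivalent to
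\[ \Big\|\Big(\sum_{j\le n}(2^{-(n-j)s}c_j)^p+\sum_{j>n}(2^{-(j-n)(\kappa-s)}c_j)^p\Big)^{1/p}\Big\|_{\ell_q(n\in\Z)} . \]

Divide $\Z$ into consecutive blocks $I_i$ of length $L$, and let $X(q,p,L)$ be the space with quasi-norm $\|(\|c\|_{\ell_p(I_i)})_i\|_{\ell_q}$. Take $\varepsilon=\min\{s,\kappa-s\}$ and $L=\lceil1/\varepsilon\rceil$. The kernel in the last display is at most $2^{-\varepsilon|n-j|}$, with equality on one side of $n$. So, for $n\in I_i$, the inner expression is bounded above by a constant times $(\sum_l2^{-p|i-l|}\|c\|^p_{\ell_p(I_l)})^{1/p}$. It is bounded below by a constant times the $\ell_p$ quasi-norm of $c$ on the adjacent block on that side.

By \eqref{hardy}, the Besov functional is thus $\asymp L^{1/q}\|c\|_{X(q,p,L)}$. In the same way the left-hand side is $\asymp M^{1/r}\|c\|_{X(r,1,M)}$ with $M=\lceil1/\lambda\rceil$. Hence
\[ C(s)\asymp M^{1/r}L^{-1/q}\,\|\mathrm{id}:X(q,p,L)\to X(r,1,M)\| . \]

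The identity $X(q,u,L)\to X(r,v,L)$ is unbounded if $r<q$, and it has norm $L^{(1/v-1/u)_+}$ if $q\le r$. There are three possibilities.
\begin{itemize}
\item If $s\le s_0/2$ or $\kappa<d/p$, then $M\asymp1$, so $X(r,1,M)$ may be replaced by $\ell_r=X(r,r,L)$. This gives $C(s)\asymp\varepsilon^\mu$.
\item If $s>s_0/2$ and $\kappa=d/p$, then $L=M$ and the identity has norm $M^{(1-1/p)_+}$.
\item If $s>s_0/2$ and $\kappa>d/p$, then $L\asymp1$, so $X(q,p,L)$ may be replaced by $\ell_q=X(q,q,M)$. The identity has norm $\asymp M^{(1-1/q)_+}$.
\end{itemize}
In the last two cases $M\asymp(s_0-s)^{-1}$, and the theorem follows.
\end{proof}

\section{Subcritical case}\label{secsub}

\begin{thm}\label{sub}
Let $0<p<\infty$ and $0<q\le\infty$, and let $\alpha$ be admissible with $\kappa<d/p$. Put $p^*=dp/(d-\kappa p)$. The following statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\Lip^\alpha_p\hookrightarrow L_{p^*,q}$,
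\item for $f\in L_p(\R^d)$ and $t>0$,
\begin{equation}\label{subpt}
\Big(\int_0^{t^d}f^*(u)^p\,du\Big)^{1/p}+t^\kappa\Big(\int_{t^d}^\infty(u^{1/p^*}f^*(u))^q\frac{du}u\Big)^{1/q}\lesssim\omega_\alpha(f,t)_p ,
\end{equation}
\item as $s\to\kappa-$, with $C$ independent of $s$,
\[ \|f\|_{L_{dp/(d-sp),q}}\le C(\kappa-s)^{1/q}\|f\|_{\dot B^s_{p,q},\alpha}, \]
\item $q\ge p$.
\end{enumerate}
Moreover, for every nonnegative nonincreasing $g\in L_p(0,\infty)$ there is $f\in L_p(\R^d)$ such that $f^*\ge g$ and, for all $t>0$,
\begin{equation}\label{subconv}
\omega_\alpha(f,t)_p^p\asymp\int_0^\infty g(u)^p\min\{1,t^d/u\}^{\kappa p/d}\,du .
\end{equation}
\end{thm}

\begin{rem}
(i) For $p\ge1$ and $\alpha\in\N$, the equivalences are those of \cite[Theorem 4.3]{DT}. By \eqref{subconv}, among the monotone functionals of $f^*$, the left-hand side of \eqref{subpt} with $q=p$ is, up to a constant, the largest lower bound for $\omega_\alpha(f,t)_p$.

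(ii) For $p<1$ the embedding has a geometric meaning. Let $k-1+1/p<d/p$, and let $f$ be a compactly supported piecewise polynomial of degree less than $k$ on a finite simplicial mesh, of class $C^{k-2}$ if $k\ge2$. As $t\to0$, a face $F$ contributes $\lesssim t^{\kappa p}\mathcal H^{d-1}(F)|[\nabla^{k-1}f]_F|^p$ to $\omega_k(f,t)_p^p$, where $[\,\cdot\,]_F$ is the jump across $F$. The lower-dimensional faces contribute $\mathcal O(t^{\kappa p+1})$. So \eqref{subpt} gives
\[ \|f\|_{L_{p^*,p}}^p\le C(d,k,p)\sum_F\mathcal H^{d-1}(F)\,\big|[\nabla^{k-1}f]_F\big|^p , \]
with a constant independent of the mesh.
\end{rem}

\begin{proof}[Proof of Theorem \ref{sub}]
(iv) $\Longrightarrow$ (ii): Take $a$ from Theorem \ref{main}(a) and put $w_j=2^{jd/p}\min\{1,2^{-j}t\}^\kappa$. For $i\ge j$ we have $w_j\le2^{-(i-j)(d/p-\kappa)}w_i$. Since $q\ge p$, the left-hand side of \eqref{subpt} is at most a constant times
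\[ \Big\|\Big(w_j\sum_{i\ge j}a_i\Big)_j\Big\|_{\ell_p}\lesssim\|(w_ja_j)_j\|_{\ell_p}=W(a,t)\lesssim\omega_\alpha(f,t)_p , \]
where we used \eqref{hardy}.

(ii) $\Longrightarrow$ (i): Divide by $t^\kappa$ and let $t\to0$.

(i) $\Longrightarrow$ (iv): Let
\begin{equation}\label{test}
a_j=2^{j(\kappa-d/p)}\ \text{ for }1\le j\le N,\qquad a_j=0\ \text{ otherwise.}
\end{equation}
Then $W(a,t)\le N^{1/p}t^\kappa$ and $\|Sa\|_{L_{p^*,q}}\gtrsim N^{1/q}$. Apply Theorem \ref{main}(b) and let $N\to\infty$.

(iii) $\iff$ (iv): For $r=q$, Theorem \ref{const} gives $C(s)\asymp(\kappa-s)^{1/\max\{p,q\}}$ as $s\to\kappa-$.

Finally, given $g$, put $a_j=g(2^{(j-1)d})$. Then $g\le Sa$, and $W(a,t)^p$ is at most a constant times the integral in \eqref{subconv}. Theorem \ref{main}(b) gives $f$ and the upper bound. The lower bound is \eqref{subpt} with $q=p$.
\end{proof}

\section{Critical case}\label{seccrit}

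\begin{thm}\label{crit}
Let $\alpha$ be admissible with $\kappa=d/p$, and let $f\in L_p(\R^d)$.
\begin{enumerate}[\upshape(i)]
\item If $p\le1$, then
\[ \int_0^{t^d}f^*(u)^p\,du\lesssim\omega_\alpha(f,t)_p^p,\qquad t>0 . \]
In particular, $\Lip^\alpha_p\hookrightarrow L_\infty$. Conversely, for every nonnegative, nonincreasing, right-continuous $g\in L_p(0,\infty)$ there is $f\in L_p(\R^d)$ with $f^*\ge g$ and $\omega_\alpha(f,t)_p^p\asymp\int_0^{t^d}g^p$ for all $t>0$.
\item If $p>1$ and $\ell(t)=1-\log t$, then for $0<t<1$,
\begin{multline*}
\ell(t)^{1/p-1}\Big(\int_0^{t^d}f^*(u)^p\,du\Big)^{1/p}+t^{d/p}\Big(\int_{t^d}^1\frac{f^*(u)^p}{\ell(u)^p}\frac{du}u\Big)^{1/p}\\
\lesssim t^{d/p}\|f\|_p+\omega_\alpha(f,t)_p .
\end{multline*}
\end{enumerate}
\end{thm}

\begin{rem}
Part (ii) is the inequality of \cite[Theorem 5.4]{DT}, here on $\R^d$ and without the assumption $d/p\in\N$. The term with $\|f\|_p$ cannot be avoided. Indeed, take $a_j=1/N$ for $1\le j\le N$ and $a_j=0$ otherwise. Then $Sa\ge\chi_{(0,1)}$, while $W(a,t)\le N^{1/p-1}t^{d/p}\to0$. For $\kappa>d/p$, the sequence with the single term $a_N=1$ has the same effect. In these cases no nontrivial monotone functional of $f^*$ is a lower bound for $\omega_\alpha(f,t)_p$ at a fixed $t$. This is why Theorem \ref{main} is stated in terms of sequences.
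\end{rem}

\begin{proof}[Proof of Theorem \ref{crit}]
Take $a$ from Theorem \ref{main}(a).

(i): We have $\int_0^{t^d}(Sa)^p\le\sum_ja_j^p\min\{2^{jd},t^d\}=W(a,t)^p$. The converse follows from Lemma \ref{levels} and Theorem \ref{main}(b).

(ii): Let $2^n\le t<2^{n+1}$, and split $a=a'+a''+a'''$ according to $j\le n$, $n<j\le0$ and $j>0$. The function $Sa'$ vanishes on $[t^d,\infty)$, and $\|Sa'\|_p\lesssim W(a,t)$ by \eqref{hardy}. Next, $\|Sa'''\|_\infty\lesssim(\sum_j2^{jd}a_j^p)^{1/p}\lesssim\|f\|_p$. Finally, $\|a''\|_{\ell_p}\le t^{-d/p}W(a,t)$. H\"older's inequality and Hardy's inequality for arithmetic means give
\[ \|Sa''\|_\infty\lesssim\ell(t)^{1-1/p}\|a''\|_{\ell_p},\qquad\int_0^1\frac{Sa''(u)^p}{\ell(u)^p}\frac{du}u\lesssim\|a''\|_{\ell_p}^p . \]
Adding the three contributions proves (ii).
\end{proof}

\section{Supercritical case}\label{secsup}

In this section $0<p<q\le\infty$, $\alpha$ is admissible for $p$, and $\theta=d(1/p-1/q)<\kappa$. The choice $q=\infty$ is possible exactly when $\kappa>d/p$, but we allow finite $q$ and any $\kappa>\theta$ as well. We write
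\[ J(t)=\Big(\int_0^t(u^{-\theta}\omega_\alpha(f,u)_p)^{q_1}\frac{du}u\Big)^{1/q_1}. \]

\begin{thm}\label{sup}
Assume that \eqref{exc} does not hold, and let $0<r<\infty$. The following statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\|f\|_{\dot B^{\kappa-\theta}_{q,r},\alpha}\lesssim\|f\|_{\Lip^\alpha_p}$ for $f\in L_p(\R^d)$,
\item for $f\in L_p(\R^d)$ and $t>0$,
\[ t^{\kappa-\theta}\Big(\int_t^\infty(u^{\theta-\kappa}\omega_\alpha(f,u)_q)^r\frac{du}u\Big)^{1/r}\lesssim J(t), \]
\item as $s\to\kappa-$, with $C$ independent of $s$,
\[ \|f\|_{\dot B^{s-\theta}_{q,r},\alpha}\le C(\kappa-s)^{1/r}\|f\|_{\dot B^s_{p,r},\alpha}, \]
\item $r\ge p$.
\end{enumerate}
\end{thm}

\begin{cor}\label{uly}
If \eqref{exc} does not hold and $p\le1\le q$, then
\[ \omega_{\kappa-\theta}(f,t)_q\lesssim J(t),\qquad f\in L_p(\R^d),\quad t>0 . \]
\end{cor}

\begin{rem}\label{remsup}
(i) In the case \eqref{exc}, statement (ii) fails for every $r<\infty$. The B-spline $\varphi$ of degree $k-1$ satisfies $\omega_k(\varphi,t)_v\asymp t^{k-1+1/v}$ for small $t$ and all $0<v\le\infty$. So the quotient of the two sides grows like $|\log t|^{1/r}$.

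(ii) For $p=1$, Corollary \ref{uly} removes the logarithm from the Ulyanov inequality on $\R^d$ in \cite[Remark 6.20]{DT} whenever \eqref{exc} does not hold. For $p<1$, $d\ge2$, $\alpha=k\in\N$ and $d(1-1/q)\ge1$, the known estimate \cite[Property 9]{KT} has the modulus of order $k-d(1-1/q)$ on the left. Corollary \ref{uly} is stronger, since it lowers this order by $(d-1)(1/p-1)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{sup}]
(iv) $\Longrightarrow$ (ii): Fix $q_0\in(p,q)$ and use the notation of Section \ref{reduction} with $q_0$ in place of $q$. Put $\gamma_j=2^{jd/p}b_j$. By \eqref{jackson}, $f_j\to f$ in $L_p$ as $j\to-\infty$. So \eqref{steps} gives $|f-f_m|\lesssim\sum_{j\le m}F_j$ almost everywhere.

If $x\in R\in\D_m$ and $|h|\le2^m/k$, then $\Delta_h^kf(x)=\Delta_h^k(f-P_R)(x)$, and only points of $3R$ are involved. By \eqref{doubling} and \eqref{neighbours},
\[ \omega_k(f,2^m)_q\lesssim\big\|\|f-P_R\|_{L_q(3R)}\big\|_{\ell_q(\D_m)}\lesssim\|f-f_m\|_q+\|F_m\|_q\lesssim\Big\|\sum_{j\le m}F_j\Big\|_q . \]
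Lemma \ref{sum}, or the triangle inequality if $q=\infty$, now yields
\begin{equation}\label{modq}
\omega_k(f,2^m)_q+\|f-f_m\|_q\lesssim\Big(\sum_{j\le m}(2^{-j\theta}\gamma_j)^{q_1}\Big)^{1/q_1}.
\end{equation}

Let $2^{n+1}\le t<2^{n+2}$ and assume $J(t)<\infty$. Proposition \ref{small} gives $\gamma_j\lesssim\omega(2^j)$. Hence the part $j\le n$ of the sum in \eqref{modq} is $\lesssim J(t)$. In particular $f\in L_q$, because $f_n\in L_p\cap L_\infty$. For $m>n$ we obtain
\begin{multline*}
2^{(n-m)(\kappa-\theta)}\omega_k(f,2^m)_q\lesssim2^{(n-m)(\kappa-\theta)}J(t)\\
+2^{-n\theta}\Big(\sum_{n<j\le m}\big(2^{-(m-j)(\kappa-\theta)}2^{(n-j)\kappa}\gamma_j\big)^{q_1}\Big)^{1/q_1}.
\end{multline*}
By \eqref{hardy}, Proposition \ref{large} and the bound $2^{-n\theta}\omega(2^n)\lesssim J(t)$,
\begin{equation}\label{discrete}
\Big(\sum_{m>n}\big(2^{(n-m)(\kappa-\theta)}\omega_k(f,2^m)_q\big)^p\Big)^{1/p}\lesssim J(t).
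\end{equation}

If $\alpha\notin\N$, then $\kappa=\alpha$, and \eqref{marchaud} with $\tau=\min\{1,q\}$ gives
\[ 2^{m(\theta-\kappa)}\omega_\alpha(f,2^m)_q\lesssim\Big(\sum_{i>m}\big(2^{-(i-m)\theta}2^{i(\theta-\kappa)}\omega_k(f,2^i)_q\big)^\tau\Big)^{1/\tau}. \]
By \eqref{hardy}, we may therefore replace $\omega_k$ by $\omega_\alpha$ in \eqref{discrete}. Since $\ell_p\subset\ell_r$, (ii) follows.

(ii) $\Longrightarrow$ (iii): Raise (ii) to the power $r$ and integrate against $t^{(\theta-s)r}\,dt/t$. By Fubini's theorem, the left-hand side becomes $((\kappa-s)r)^{-1}\|f\|^r_{\dot B^{s-\theta}_{q,r},\alpha}$. By \eqref{hardy}, the right-hand side is $\lesssim\|f\|^r_{\dot B^s_{p,r},\alpha}$, uniformly for $(\theta+\kappa)/2\le s<\kappa$.

(iii) $\Longrightarrow$ (i): Splitting the integral at $t=1$, we have
\[ (\kappa-s)\|f\|^r_{\dot B^s_{p,r},\alpha}\lesssim\|f\|^r_{\Lip^\alpha_p}+\frac{\kappa-s}s\|f\|_p^r . \]
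Let $s\to\kappa-$ and apply Fatou's lemma.

(i) $\Longrightarrow$ (iv): Take $f$ from \eqref{model} with the sequence \eqref{test}. Then $\|f\|_{\Lip^\alpha_p}\lesssim N^{1/p}$. Choose the points $x_j$ so far apart that the functions $\Delta_h^k\varphi_j$, $1\le j\le N$, have disjoint supports whenever $|h|\le2^N$. For these $j$,
\[ \omega_\alpha(f,2^j)_q\gtrsim\omega_k(f,2^j)_q\ge a_j2^{jd/q}\omega_k(\varphi,1)_q\asymp2^{j(\kappa-\theta)} . \]
So the left-hand side of (i) is $\gtrsim N^{1/r}$, which forces $r\ge p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uly}]
We have $\kappa-\theta<k$. This is clear if $\kappa=\alpha$. Otherwise $d\ge2$, and it follows from $1/p-1\le1/p-1/q<\theta$. Apply \eqref{marchaud} in $L_q$ with $\beta=\kappa-\theta$ and $\tau=1$, and then use \eqref{discrete} and $\ell_p\subset\ell_1$.
\end{proof}

\appendix
\section{Lipschitz domains}\label{domains}

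Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\alpha=k\in\N$. Put $\omega_k(f,t)_{p;\Omega}=\sup_{|h|\le t}\|\Delta_h^kf\|_{L_p(\Omega_{kh})}$. Constants may now depend on $\Omega$.

\begin{thm}\label{dom}
Let $0<p<\infty$. There is $j_0\in\Z$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item For every $f\in L_p(\Omega)$ there is $a\in\A$, vanishing for $j>j_0$, such that $f^*\le Sa+C\|f\|_{L_p(\Omega)}$ and $W(a,t)\lesssim\omega_k(f,t)_{p;\Omega}$ for all $t>0$.
\item For every $a\in\A$ vanishing for $j>j_0$ there is $f\in L_p(\Omega)$ such that $Sa\le f^*$ and $\omega_k(f,t)_{p;\Omega}\lesssim W(a,t)$ for all $t>0$.
\end{enumerate}
In particular, if $\kappa<d/p$ and $q\ge p$, then \eqref{subpt} holds on $\Omega$ for $0<t<1$ with right-hand side $t^\kappa\|f\|_{L_p(\Omega)}+\omega_k(f,t)_{p;\Omega}$.
\end{thm}

The last assertion extends the pointwise inequality of \cite[Theorem 4.1]{DT} to $0<p<1$.

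\begin{proof}
For (b), take \eqref{model} with all $x_j$ equal to one point of $\Omega$. For small $j_0$ the support lies in $\Omega$.

For (a), extend $f$ by zero and put $\widetilde\Delta_h^kf=\chi_{\Omega_{kh}}\Delta_h^kf$. Inequality \eqref{telescope} holds for $\widetilde\Delta$, because it only involves points of the segment $[x,x+kN\eta]$. Hence \eqref{doubling} holds as well. We claim that, if $j_0$ is small, $j\le j_0$ and $Q\in\D_j$ meets $\Omega$, then for $r\in\{\rho,p\}$,
\begin{equation}\label{whitneydom}
\inf_{P\in\Pi}\int_{3Q\cap\Omega}|f-P|^r\lesssim\fint_{|h|\le c2^j}\int_{cQ}|\widetilde\Delta_h^kf(x)|^r\,dx\,dh .
\end{equation}

Take $z\in Q\cap\Omega$. By the uniform cone property, there is a cone $\Gamma$ of fixed height and aperture, with axis $e$, such that $x+\Gamma\subset\Omega$ for all $x\in\Omega$ within a fixed distance of $z$. In particular, $3Q\cap\Omega$ contains a ball of radius $\asymp2^j$. Let $H$ be the ball with centre $L2^je$ and radius $2^j$. Let $K$ be the box
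\[ K=z+\{y:\ L2^{j-1}\le y\cdot e\le2kL2^j,\ |y'|_\infty\le(k+3\sqrt d)2^j\}, \]
where $y'$ denotes coordinates in $e^\perp$. For a large constant $L$ and small $j_0$, we have $K\subset z+\Gamma\subset\Omega$. Moreover, for $x\in3Q\cap\Omega$ and $h\in H$, we have $x\in\Omega_{kh}$ and $x+\nu h\in K$ for $1\le\nu\le k$. If $P$ is a best approximation to $f$ in $L_r(K)$, then
\[ |(f-P)(x)|\lesssim|\widetilde\Delta_h^kf(x)|+\sum_{\nu=1}^k|(f-P)(x+\nu h)| . \]
Raise this to the power $r$, integrate in $x$, average over $h\in H$, and apply \eqref{whitney} on $K$. This proves \eqref{whitneydom}.

Now repeat Section \ref{reduction} for the cubes of side at most $2^{j_0}$ that meet $\Omega$. Replace $3Q$ by $3Q\cap\Omega$, $\chi_Q$ by $\chi_{Q\cap\Omega}$, $\Delta$ by $\widetilde\Delta$, and \eqref{whitney} by \eqref{whitneydom}. Estimate \eqref{poly} persists because $3Q\cap\Omega$ contains a ball of comparable size. The proofs of Propositions \ref{small} and \ref{large} and of Step 1 use only \eqref{poly}, \eqref{telescope}, Whitney's inequality and Lemma \ref{avg}, and they are insensitive to the value of $c$. So they hold for scales $j,n\le j_0$.

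The only change is at the top scale, where $\|f_{j_0}\|_\infty\lesssim\|f\|_{L_p(\Omega)}$. This produces the term $C\|f\|_{L_p(\Omega)}$, which also bounds $f^*$ on $[2^{j_0d},\infty)$. The last assertion follows as in the proof of Theorem \ref{sub}, since $f^*$ vanishes beyond $|\Omega|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} C. de Boor, K. H\"ollig, S. Riemenschneider, \emph{Box Splines}, Springer, 1993.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications}, J. Anal. Math. 87 (2002).

\bibitem{DP} R. A. DeVore, V. A. Popov, \emph{Interpolation of Besov spaces}, Trans. Amer. Math. Soc. 305 (1988).

\bibitem{DS} R. A. DeVore, R. C. Sharpley, \emph{Besov spaces on domains in $\R^d$}, Trans. Amer. Math. Soc. 335 (1993).

\bibitem{DHI} Z. Ditzian, V. H. Hristov, K. G. Ivanov, \emph{Moduli of smoothness and $K$-functionals in $L_p$, $0<p<1$}, Constr. Approx. 11 (1995).

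\bibitem{DT} \'O. Dom\'inguez, S. Tikhonov, \emph{Sobolev embeddings, extrapolations, and related inequalities}, arXiv:1909.12818.

\bibitem{EEK1} D. E. Edmunds, W. D. Evans, G. E. Karadzhov, \emph{Sharp estimates of the embedding constants for Besov spaces}, Rev. Mat. Complut. 19 (2006), 161--182.

\bibitem{EEK2} D. E. Edmunds, W. D. Evans, G. E. Karadzhov, \emph{Sharp estimates of the embedding constants for Besov spaces $b^s_{p,q}$, $0<p<1$}, Rev. Mat. Complut. 20 (2007), 445--462.

\bibitem{Ga} E. Gagliardo, \emph{Propriet\`a di alcune classi di funzioni in pi\`u variabili}, Ricerche Mat. 7 (1958).

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{HN} L. I. Hedberg, Yu. Netrusov, \emph{An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation}, Mem. Amer. Math. Soc. 188 (2007).

\bibitem{KMX} G. E. Karadzhov, M. Milman, J. Xiao, \emph{Limits of higher-order Besov spaces and sharp reiteration theorems}, J. Funct. Anal. 221 (2005).

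\bibitem{KL} Yu. Kolomoitsev, T. Lomako, \emph{Inequalities in approximation theory involving fractional smoothness in $L_p$, $0<p<1$}, arXiv:1811.03515.

\bibitem{KT} Yu. Kolomoitsev, S. Tikhonov, \emph{Properties of moduli of smoothness in $L_p(\R^d)$}, J. Approx. Theory 257 (2020); arXiv:1907.12788.

\bibitem{KT2} Yu. Kolomoitsev, S. Tikhonov, \emph{Hardy--Littlewood and Ulyanov inequalities}, Mem. Amer. Math. Soc. 271 (2021); arXiv:1711.08163.

\bibitem{Ko1} V. I. Kolyada, \emph{Estimates of rearrangements and embedding theorems}, Mat. Sb. 136 (1988).

\bibitem{Ko2} V. I. Kolyada, \emph{On relations between moduli of continuity in different metrics}, Trudy Mat. Inst. Steklov. 181 (1988).

\bibitem{KoL} V. I. Kolyada, A. K. Lerner, \emph{On limiting embeddings of Besov spaces}, Studia Math. 171 (2005).

\bibitem{Kr} V. G. Krotov, \emph{On differentiability of functions in $L^p$, $0<p<1$}, Mat. Sb. 117 (1982).

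\bibitem{Ma} J. Mart\'in, \emph{Symmetrization inequalities in the fractional case and Besov embeddings}, J. Math. Anal. Appl. 344 (2008), 99--123.

\bibitem{MM} J. Mart\'in, M. Milman, \emph{Symmetrization inequalities and Sobolev embeddings}, Proc. Amer. Math. Soc. 134 (2006), 2335--2347.

\bibitem{MS} V. Maz'ya, T. Shaposhnikova, \emph{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. 195 (2002).

\bibitem{Ne} Yu. V. Netrusov, \emph{Imbedding theorems for the spaces $H_p^{\omega,k}$ and $H_p^{s,\omega,k}$}, Zap. Nauchn. Sem. LOMI 159 (1987), 83--102.

\bibitem{St} D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, Sb. Math. 213 (2022); \emph{Anisotropic Bourgain--Brezis inequalities}, arXiv:2608.21135.

\bibitem{SO} E. A. Storozhenko, P. Oswald, \emph{Jackson's theorem in the spaces $L^p(\R^k)$, $0<p<1$}, Siberian Math. J. 19 (1978).

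\bibitem{Tr1} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Tr2} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem{Vy} J. Vyb\'iral, \emph{A new proof of the Jawerth--Franke embedding}, Rev. Mat. Complut. 21 (2008).

\end{thebibliography}

\end{document}
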